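\documentclass[11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{ques}[thrm]{Question}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Bs}{\mathrm{Bs}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\Eff}{\overline{\mathrm{Eff}}}

\begin{document}

\title{Nakayama Constants and Cone Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Nakayama constant measures how singular the cycles approximating a pseudo-effective class can be at a point. We show that a class with positive Nakayama constant splits off an effective cycle of bounded degree. This holds for curve classes at every point of a projective variety in any characteristic, and for divisor classes at very general points of a complex projective manifold. We deduce cone theorems for curves and for divisors which make no reference to the canonical class.
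\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective variety. The pseudo-effective cones of curves and of divisors on $X$ are defined by taking a closure, so a class on the boundary may have no visible connection with any subvariety of $X$. An extremal ray can be irrational, and a rational extremal ray can fail to contain an effective cycle. The cone theorem of \cite{mori82} identifies a region of the cone of curves where neither happens, but it is silent about rays on which $K_{X}$ is non-negative.

Another way to study a boundary class is to measure its positivity. \cite{lehmann13} compares seven definitions of the numerical dimension of a pseudo-effective divisor. The last of these, inspired by \cite{nakayama04}, uses an analogue of the Seshadri constant known as the Nakayama constant. It is now understood that the seven definitions do not all agree (see \cite{eckl16}, \cite{lesieutre22} and \cite{cp21}). In particular, Nakayama constants do not compute the numerical dimension. Our purpose is to show that they detect the effective cycles hidden in a pseudo-effective class. There are two principles:
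\begin{enumerate}
\item A cycle whose multiplicity at a point is comparable to its degree breaks, numerically, into a cycle with components of bounded degree and a pseudo-effective remainder.
\item Consequently the Nakayama constant can take the place of $-K_{X}$ in the cone theorem. Unlike $K_{X}$-negativity, its positivity is necessary as well as sufficient.
\end{enumerate}

Throughout, $n = \dim X$ and degrees are taken with respect to a fixed ample divisor $A$. We write $\NE(X)$ and $\Eff(X)$ for the pseudo-effective cones of curves and of divisors. Our first result is a numerical form of bend-and-break.

\begin{thrm} \label{breaking}
Let $X$ be a projective variety over an algebraically closed field. For every $\epsilon > 0$ there is a constant $d$ with the following property. For every curve $C \subset X$ and every point $x \in C$ we can write
\begin{equation*}
[C] = \beta + \sum a_{i}[C_{i}], \qquad \beta \in \NE(X), \quad a_{i} \geq 0,
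\end{equation*}
where the $C_{i}$ are curves through $x$ of degree at most $d$ and
\begin{equation*}
\sum a_{i} \mult_{x} C_{i} \geq \mult_{x} C - \epsilon \deg C.
\end{equation*}
\end{thrm}

For $\gamma \in \NE(X)$, the Nakayama constant $\varsigma(\gamma,x)$ is the largest limit of the numbers $\mult_{x} \Gamma_{i}$, where $\Gamma_{i}$ is a sequence of effective real $1$-cycles whose classes tend to $\gamma$. We define $\varsigma_{\max}(\gamma)$ in the same way, but measure each component of $\Gamma_{i}$ at its most singular point.

\begin{thrm}[Cone theorem for curves] \label{conecurves}
Let $X$ be a projective variety over an algebraically closed field.
\begin{enumerate}
\item $\varsigma(\gamma,x)$ is the supremum of $\mult_{x} \Gamma$ over the effective real $1$-cycles $\Gamma$ such that $\gamma - [\Gamma] \in \NE(X)$.
\item For every $\epsilon > 0$ there are finitely many curves $C_{1},\ldots,C_{r}$ such that
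\begin{equation*}
\NE(X) = \{ \beta \in \NE(X) \mid \varsigma_{\max}(\beta) \leq \epsilon \deg \beta \} + \sum_{i=1}^{r} \mathbb{R}_{\geq 0}[C_{i}].
\end{equation*}
\item An extremal ray of $\NE(X)$ is spanned by a curve iff $\varsigma_{\max}$ is positive on it.
\item If $X$ is normal with at most isolated singularities and $K_{X}$ is $\mathbb{Q}$-Cartier, then $\varsigma_{\max}(\gamma) \geq -K_{X} \cdot \gamma/(n+1)$ for every $\gamma \in \NE(X)$.
\end{enumerate}
\end{thrm}

By (4), the decomposition in (2) contains Mori's theorem that the $K_{X}$-negative rays of a smooth variety are discrete and are spanned by curves. The argument uses no deformation theory and no Kodaira-type vanishing. It does not produce \emph{rational} curves.

The situation for divisors is more delicate, since the analogous statement fails at special points (Example \ref{specialpoints}). For a pseudo-effective divisor $L$ on a complex projective manifold, let $\varsigma(L)$ be the largest $t$ such that $\phi^{*}L - tE$ is pseudo-effective on the blow-up of a very general point $x$. Equivalently, $\varsigma(L)$ is the largest Lelong number at $x$ of a closed positive current in the class of $L$. By a \emph{movable divisor} we mean a non-zero effective $\mathbb{Z}$-divisor whose complete linear system has no fixed component.

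\begin{thrm}[Cone theorem for divisors] \label{conedivisors}
Let $X$ be a smooth complex projective variety.
\begin{enumerate}
\item There is a constant $b>0$ such that for every pseudo-effective $\mathbb{R}$-divisor $L$ of degree $1$ there is a movable divisor $M$ for which
\begin{equation*}
L - b \, \varsigma(L)^{2^{n-1}} M
\end{equation*}
is pseudo-effective.
\item For every $\epsilon > 0$ there are finitely many movable divisors $M_{1},\ldots,M_{r}$ such that
\begin{equation*}
\Eff(X) = \{ L \in \Eff(X) \mid \varsigma(L) \leq \epsilon \deg L \} + \sum_{i=1}^{r} \mathbb{R}_{\geq 0}[M_{i}].
\end{equation*}
\item An extremal ray of $\Eff(X)$ is spanned by a movable divisor iff $\varsigma$ is positive on it. In particular every such ray is rational.
\end{enumerate}
\end{thrm}

The divisorial Zariski decomposition of \cite{nakayama04} and \cite{boucksom04} describes $\Eff(X)$ away from the closed movable cone. Theorem \ref{conedivisors} concerns the rays which lie on that cone.

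Finally, we prove the counterpart of Theorem \ref{conecurves} (1). The constant in the estimate depends only on the dimension. The proof attaches a rational contraction to each face of $\Eff(X)$, and this map controls the Nakayama constants $\varsigma(L,W)$ along subvarieties.

\begin{thrm} \label{effective}
Let $X$ be a smooth complex projective variety and let $L$ be a pseudo-effective $\mathbb{R}$-divisor.
\begin{enumerate}
\item For a very general point $x$ there is an effective $\mathbb{R}$-divisor $D$ such that $L-D$ is pseudo-effective and
\begin{equation*}
\mult_{x} D \geq \frac{\varsigma(L)}{n}.
\end{equation*}
\item There is a dominant rational map $f_{L}: X \dashrightarrow Z_{L}$ with irreducible general fibers, depending only on the face of $L$, such that a proper subvariety $W$ through a very general point satisfies $\varsigma(L,W) > 0$ iff $W$ does not dominate $Z_{L}$.
\end{enumerate}
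\end{thrm}

In these terms the seventh invariant of \cite{lehmann13} is $\dim Z_{L}$.

\begin{rmk}
The exponent $2^{n-1}$ is optimal for surfaces (Example \ref{mumford}). We do not claim that it is optimal in higher dimension, nor that the factor $1/n$ is. We prove nothing about cycles of intermediate dimension.
\end{rmk}

\subsection{Intuitive Description}

Theorem \ref{breaking} is dual to a statement about Seshadri constants: up to a small error, they can be tested on curves of bounded degree, uniformly over the whole nef cone. The difficulty is that a nef class $N$ may be arbitrarily large. However, if $N$ is large on a subvariety $V$, then a small fraction of $N$ already produces a divisor on $V$ which is very singular at $x$. This divisor has bounded degree and contains every offending curve, so we can induct on dimension.

For Theorem \ref{conedivisors}, suppose that $L$ is big but close to the boundary. As we impose higher multiplicity at a very general point, the base locus grows in $n$ steps. The last step occurs at $\varsigma(L)$, while the first occurs very early because $L$ has small volume. Thus there is a long interval on which the base locus has constant dimension, and these base loci are the fibers of a rational map. Multiplicity at a point spreads along the fiber through that point with very little loss. A dimension count over the function field of the base gives a divisor which is singular along a complete intersection $\Lambda$, and the fibers meeting $\Lambda$ sweep out $M$. We never estimate the degree of the fibration directly: the bound on $M$ comes from the pseudo-effectiveness of $L - \delta M$.

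For Theorem \ref{effective} we take Wronskians along the fibers. Their moving parts come from the base and retain a definite fraction of the multiplicity, and the cost of differentiating tends to zero at the boundary.

\subsection{Earlier Work}

Nakayama constants of curve classes on smooth varieties were introduced by \cite{mx20} as polar transforms of Seshadri constants. Cutting down by very singular divisors is a standard technique for adjoint linear series, as in \cite{demailly93} and \cite{as95}. The use of the determinant of a jet bundle in Theorem \ref{conecurves} (4) follows \cite{bs09}. A different jet argument in \cite{dggswx26} constructs rational curves.

Our treatment of divisors rests on the differentiation lemma of \cite{ekl95} and on the successive minima of \cite{ai20}. The principle that a gap among such invariants yields a fibration is due to \cite{nakamaye03} and \cite{hk03}, and Section \ref{minimasection} adapts these ideas to our needs. \cite{ai20} shows that the number of non-zero minima of a line bundle is its Iitaka dimension. Those minima are defined by actual sections and need not be numerical invariants of a divisor which is not big, whereas we need estimates which survive passage to the boundary.

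\subsection{Organization}

Section \ref{prelimsection} fixes notation. Section \ref{curvesection} proves Theorems \ref{breaking} and \ref{conecurves} and is independent of the later sections. Section \ref{minimasection} studies gaps in the successive minima. Theorem \ref{conedivisors} is proved in Section \ref{divisorsection} and Theorem \ref{effective} in Section \ref{facesection}, which ends with some examples.

\section{Preliminaries} \label{prelimsection}

Varieties, subvarieties and curves are irreducible and reduced. Replacing $A$ by a multiple only changes the constants in our statements, so we assume that $A$ is very ample. Then $\mult_{x} V \leq \deg V$ for every subvariety $V$. The classes of bounded degree in $\NE(X)$, and in $\Eff(X)$ when $X$ is smooth, form a compact set. In particular only finitely many of them are integral.

\subsection{Faces}

Let $\mathcal{C}$ be a closed convex cone containing no line in a finite dimensional real vector space. The \emph{face} of $v \in \mathcal{C}$ is the set of $w \in \mathcal{C}$ such that $v - \delta w \in \mathcal{C}$ for some $\delta > 0$. It is the smallest face of $\mathcal{C}$ containing $v$, and $v$ lies in its relative interior.

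\begin{lem} \label{convexlemma}
Let $v_{1},\ldots,v_{r}$ be non-zero elements of $\mathcal{C}$. Every $v \in \mathcal{C}$ can be written $v = v_{0} + \sum a_{i}v_{i}$ where $a_{i} \geq 0$, $v_{0} \in \mathcal{C}$, and the face of $v_{0}$ contains none of $v_{1},\ldots,v_{r}$.
\end{lem}

\begin{proof}
Maximize $\sum a_{i}$ over the compact set of non-negative tuples for which $v - \sum a_{i}v_{i} \in \mathcal{C}$.
\end{proof}

\subsection{Multiplicities}

Multiplicity means Hilbert--Samuel multiplicity, extended linearly to cycles. Let $T \subsetneq Y$ be varieties. Let $\sigma$ be a non-zero section of a line bundle on $Y$ which lies in the $t$-th power of the maximal ideal of $\mathcal{O}_{Y,T}$. By \cite{matsumura86} Theorem 14.9,
\begin{equation} \label{multineq}
\mult_{T} \mathrm{div}(\sigma) \geq t \, \mult_{T} Y.
\end{equation}

\subsection{Nakayama Constants of Curve Classes}

For a point $x \in X$, let $\mathcal{M}_{x} \subset N_{1}(X)_{\mathbb{R}} \times \mathbb{R}$ be the closed convex cone generated by $(0,-1)$ and by the vectors $([C],\mult_{x}C)$, where $C$ runs over all curves on $X$. Define $\mathcal{M}_{\max}$ similarly, using $\max_{y} \mult_{y}C$ in place of $\mult_{x}C$. The definitions in the introduction then take the following form.

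\begin{defn}
For $\gamma \in \NE(X)$ we set
\begin{equation*}
\varsigma(\gamma,x) = \max \{ t \mid (\gamma,t) \in \mathcal{M}_{x} \}, \qquad \varsigma_{\max}(\gamma) = \max \{ t \mid (\gamma,t) \in \mathcal{M}_{\max} \}.
\end{equation*}
\end{defn}

Both numbers lie between $0$ and $\deg \gamma$. We let $\mathcal{M}_{x}^{d}$ denote the convex cone generated by $\NE(X) \times \{0\}$, by $(0,-1)$, and by the vectors $([C],\mult_{x}C)$ with $\deg C \leq d$. We define $\mathcal{M}_{\max}^{d}$ similarly. These two cones are closed. Indeed, each is the sum of a closed cone and finitely many rays, and the function $2\deg \gamma - t$ is positive on all non-zero generators.

\subsection{Very General Points} \label{verygeneral}

In the rest of this section, and in Sections \ref{minimasection}--\ref{facesection}, $X$ is a smooth complex projective variety. Fix a countable algebraically closed field $k_{0} \subset \mathbb{C}$ over which $X$, $A$, and a set of generators of the N\'eron--Severi group are defined. A complex point of a $k_{0}$-variety is \emph{very general} if it lies in no proper closed subset defined over $k_{0}$. We will use two facts:
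\begin{itemize}
\item $\mathrm{Aut}(\mathbb{C}/k_{0})$ acts transitively on the very general points of $X$, and it preserves numerical classes of divisors.
\item If a subvariety contains one very general point of $X$, then such points are dense in it.
\end{itemize}

\subsection{Nakayama Constants of Divisors}

\begin{defn}[\cite{lehmann13}, Section 5]
Let $L$ be a pseudo-effective $\mathbb{R}$-divisor and let $W \subsetneq X$ be a subvariety. Take a resolution $\phi: Y \to X$ of $\mathcal{I}_{W}$ and write $\mathcal{I}_{W} \cdot \mathcal{O}_{Y} = \mathcal{O}_{Y}(-E)$. Then $\varsigma(L,W)$ is the largest $t$ for which $\phi^{*}L - tE$ is pseudo-effective.
\end{defn}

The number $\varsigma(L) := \varsigma(L,x)$ is the same for every very general point $x$, and $\varsigma(L) \leq \deg L$. Adding a pseudo-effective class to $L$ does not decrease $\varsigma(L,W)$. If $L$ is a big $\mathbb{Q}$-divisor and $0 \leq s < \varsigma(L,W)$, then $\phi^{*}L - sE$ is big. Hence there is an effective $\mathbb{Q}$-divisor $D \sim_{\mathbb{Q}} L$ with $\mult_{W}D \geq s$.

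By an \emph{approximating sequence} for $L$ we mean a sequence of $\mathbb{Q}$-divisors $L_{i}$ defined over $k_{0}$ such that the classes $L_{i} - L$ are ample and tend to zero. Since pseudo-effective cones are closed, $\varsigma(L_{i},W)$ tends to $\varsigma(L,W)$. It follows that $\varsigma(L,W) \leq \varsigma(L)$ whenever $W$ contains a very general point.

\section{The Cone Theorem for Curves} \label{curvesection}

In this section $X$ is any projective variety over an algebraically closed field.

\subsection{A Uniform Seshadri Criterion}

Fix a point $x \in X$. For an ample divisor $B$ and a subvariety $V$ of dimension $k \geq 1$ through $x$, set
\begin{equation*}
\tau(B,V) = \left( \frac{B^{k} \cdot V}{\mult_{x}V} \right)^{1/k}.
\end{equation*}

\begin{lem} \label{cutting}
For every $\delta > 0$ and $0 < \eta < 1$ there is a positive integer $m$ with the following property. Suppose that $B$ is very ample, that $x \in X$, and that $V$ is a subvariety of dimension $k \geq 1$ through $x$ with $B^{k} \cdot V \leq \delta$. Then $\mathcal{O}_{V}(mB)$ has a non-zero section lying in $\mathfrak{m}_{x}^{t}$ for some $t \geq (1-\eta) m \, \tau(B,V)$.
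\end{lem}

\begin{proof}
Under the embedding defined by $B$, the variety $V$ spans a projective space of dimension at most $\delta + n$. Subvarieties of bounded degree in a fixed projective space form a bounded family (\cite{grothendieck61} Lemme 2.4), so the same is true of the pairs $(V,x)$. Thus $h^{0}(V,\mathcal{O}_{V}(mB))$ is given by one of finitely many polynomials once $m$ exceeds a fixed bound. Apply generic freeness to the associated graded algebra along the marked section of the family. By Noetherian induction we find that only finitely many Hilbert--Samuel functions $t \mapsto \mathrm{length}(\mathcal{O}_{V,x}/\mathfrak{m}_{x}^{t})$ occur.

The leading terms of these two functions are $(B^{k} \cdot V) m^{k}/k!$ and $(\mult_{x}V) t^{k}/k!$. In each of the finitely many cases, the first function exceeds the second for $t = \lceil (1-\eta) m \, \tau(B,V) \rceil$ and all large $m$.
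\end{proof}

\begin{prop} \label{uniformseshadri}
For every $\epsilon > 0$ there is a constant $d$ with the following property. Let $N$ be a nef $\mathbb{R}$-Cartier divisor and let $x \in X$. If some curve $C$ satisfies
\begin{equation*}
(N + \epsilon A) \cdot C < \mult_{x}C,
\end{equation*}
then some curve $C'$ of degree at most $d$ satisfies $N \cdot C' < \mult_{x}C'$.
\end{prop}

\begin{proof}
We may assume that $\epsilon < 1$. Choose $0 < \eta \leq 1/2$ with $(1-\eta)^{-n} \leq 1 + \epsilon/2$. Below, ``bounded'' means bounded in terms of $X$, $A$ and $\epsilon$ alone.

We first round real classes to integral ones. By the vanishing theorem of \cite{fujita83} and Castelnuovo--Mumford regularity, there is an integer $q_{0} \geq 1$ such that the sum of $q_{0}A$ and any nef Cartier divisor is very ample. There is also a $q_{1}$ such that every real class differs from the class of some Cartier divisor by a class $R$ with $q_{1}A \pm R$ nef. Fix $q$ with $q\epsilon/4 \geq q_{0} + q_{1}$. Given a nef class $N'$, we round $q(N' + \frac{3}{4}\epsilon A)$ to obtain a very ample divisor $B'$ such that
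\begin{equation} \label{rounding}
B' - q\left(N' + \tfrac{\epsilon}{2}A\right), \qquad q(N' + \epsilon A) - B', \qquad B' - A
\end{equation}
are all nef. We call $B'$ a rounding of $N'$. Fix a rounding $B$ of $N$. Then $\tau(B,C) < q$.

\medskip

\emph{Step 1. There is a subvariety $V \supset C$ of bounded $B$-degree such that $(1-\eta)\tau(B,V) < q$.}

We descend from $V = X$. Suppose that $V \supset C$ has dimension $k$ and that $A^{k} \cdot V \leq e$, where $e$ is bounded. If $(1-\eta)\tau(B,V) < q$, then $B^{k} \cdot V \leq (2q)^{k}e$ and we are done. This always happens when $k=1$. Otherwise, we claim that for some $\lambda \in (0,1]$ there is a rounding $B'$ of $\lambda N$ with
\begin{equation} \label{goodrounding}
B'^{k} \cdot V \leq (4q)^{k}e \qquad \textrm{and} \qquad (1-\eta)\tau(B',V) \geq q.
\end{equation}
If $(N + \frac{\epsilon}{2}A)^{k} \cdot V \leq 2^{k}e$, then $\lambda = 1$ and $B' = B$ will do. If not, choose $\lambda$ so that $(\lambda N + \frac{\epsilon}{2}A)^{k} \cdot V = 2^{k}e$. By \eqref{rounding} we have $(2q)^{k}e \leq B'^{k} \cdot V \leq (4q)^{k}e$. Since $\mult_{x}V \leq e$, this gives $\tau(B',V) \geq 2q$ and proves the claim.

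By \eqref{goodrounding} and Lemma \ref{cutting}, there is a bounded integer $m$ and a non-zero section $\sigma$ of $\mathcal{O}_{V}(mB')$ which vanishes to order at least $mq$ at $x$. On the other hand
\begin{equation*}
mB' \cdot C \leq mq(N + \epsilon A) \cdot C < mq \, \mult_{x}C.
\end{equation*}
Thus $\sigma$ vanishes on $C$ by \eqref{multineq}. Let $V'$ be a component of $\mathrm{div}(\sigma)$ containing $C$. It has dimension $k-1$, and $A^{k-1} \cdot V' \leq m B'^{k} \cdot V$ is bounded. We repeat the argument with $V'$.

\medskip

\emph{Step 2. Construction of $C'$.}

Let $V$ be a subvariety through $x$ of bounded $B$-degree and of dimension $k \geq 2$. By Lemma \ref{cutting} and \eqref{multineq}, there is a bounded integer $m$ and an effective $(k-1)$-cycle $D$ on $V$ with
\begin{equation*}
B^{k-1} \cdot D = m B^{k} \cdot V, \qquad \mult_{x}D \geq (1-\eta) m \, \tau(B,V) \mult_{x}V.
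\end{equation*}
The ratio of these two numbers is at most $\tau(B,V)^{k-1}/(1-\eta)$. Hence some component $V'$ of $D$ through $x$ satisfies $(1-\eta)\tau(B,V') \leq \tau(B,V)$, and its $B$-degree is bounded.

Starting from the subvariety of Step 1 and iterating, we reach a curve $C'$ through $x$ of bounded degree with $(1-\eta)^{n} B \cdot C' < q \, \mult_{x}C'$. Since $A \cdot C' \geq \mult_{x}C'$,
\begin{equation*}
N \cdot C' \leq \frac{B \cdot C'}{q} - \frac{\epsilon}{2} A \cdot C' < \left( (1-\eta)^{-n} - \frac{\epsilon}{2} \right) \mult_{x}C' \leq \mult_{x}C'. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{breaking}]
Take $d$ as in Proposition \ref{uniformseshadri}. We must show that the vector $([C], \mult_{x}C - \epsilon \deg C)$ lies in the closed cone $\mathcal{M}_{x}^{d}$. If it does not, then some linear function $(\gamma,t) \mapsto N \cdot \gamma - ut$ is negative on this vector and non-negative on $\mathcal{M}_{x}^{d}$. The second condition says that $N$ is nef, that $u \geq 0$, and that $N \cdot C' \geq u \mult_{x}C'$ for every curve $C'$ of degree at most $d$. The first condition then forces $u > 0$, so we may assume that $u=1$. It now reads $(N + \epsilon A) \cdot C < \mult_{x}C$, contradicting Proposition \ref{uniformseshadri}.
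\end{proof}

\subsection{Comparison with the Canonical Class}

\begin{prop} \label{canonical}
Suppose that $X$ is normal and that $K_{X}$ is $\mathbb{Q}$-Cartier. If $C$ is a curve and $x \in C$ is a smooth point of $X$, then
\begin{equation*}
\varsigma([C],x) \geq \frac{-K_{X} \cdot C}{n+1}.
\end{equation*}
\end{prop}

\begin{proof}
We test the vector $([C], -K_{X} \cdot C/(n+1))$ against the linear functions which are non-negative on $\mathcal{M}_{x}$. As above, it suffices to show that $(K_{X} + (n+1)N) \cdot C \geq 0$ whenever $N \cdot C' \geq \mult_{x}C'$ for every curve $C'$.

Let $\phi: Y \to X$ be the blow-up of $x$, with exceptional divisor $E$. Both $N$ and $\phi^{*}N - E$ are nef. Let $H$ be a $\mathbb{Q}$-Cartier divisor such that $H - N$ is ample. Taking $\theta > 0$ small in the identity
\begin{equation*}
\phi^{*}H - E = (1-\theta)(\phi^{*}N - E) + \theta \phi^{*}N + (\phi^{*}(H-N) - \theta E)
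\end{equation*}
shows that $\phi^{*}H - E$ is ample. By Serre vanishing on $Y$, we have $H^{1}(X,\mathfrak{m}_{x}^{m+1}(mH)) = 0$ for large divisible $m$. So the bundle of $m$-jets of $\mathcal{O}_{X}(mH)$ on the smooth locus of $X$ is generated at $x$ by global sections. This bundle is filtered by the sheaves $\mathrm{Sym}^{a}\Omega_{X}(mH)$ for $0 \leq a \leq m$, so its determinant is
\begin{equation*}
\binom{n+m}{n} \left( mH + \frac{m}{n+1}K_{X} \right).
\end{equation*}
The determinant has a section which is non-zero at $x$, and this section extends to $X$ by normality. Therefore $(K_{X} + (n+1)H) \cdot C \geq 0$. Now let $H$ tend to $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conecurves}]
Fix $\epsilon$ and take $d$ as in Theorem \ref{breaking}. That theorem shows that the linear map $(\gamma,t) \mapsto (\gamma, t - \epsilon \deg \gamma)$ sends the generators of $\mathcal{M}_{x}$ into $\mathcal{M}_{x}^{d}$, and those of $\mathcal{M}_{\max}$ into $\mathcal{M}_{\max}^{d}$. The targets are closed, so for every $\gamma \in \NE(X)$ we have
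\begin{equation} \label{membership}
(\gamma, \varsigma(\gamma,x) - \epsilon \deg \gamma) \in \mathcal{M}_{x}^{d}, \qquad (\gamma, \varsigma_{\max}(\gamma) - \epsilon \deg \gamma) \in \mathcal{M}_{\max}^{d}.
\end{equation}

(1) The supremum is at most $\varsigma(\gamma,x)$ by definition. The reverse inequality follows from \eqref{membership} as $\epsilon$ tends to $0$.

(2) Let $C_{1},\ldots,C_{r}$ represent the numerical classes of the curves of degree at most $d$. By \eqref{membership}, if $\varsigma_{\max}(\beta) > \epsilon \deg \beta$ then the face of $\beta$ contains some $[C_{i}]$. Now apply Lemma \ref{convexlemma}.

(3) Every curve satisfies $\varsigma_{\max}([C]) \geq 1$. The converse follows from (2).

(4) Every curve contains a smooth point of $X$. Thus Proposition \ref{canonical} shows that $(\gamma, -K_{X} \cdot \gamma/(n+1)) \in \mathcal{M}_{\max}$ when $\gamma$ is the class of a curve. The same then holds for every $\gamma \in \NE(X)$.
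\end{proof}

\section{Successive Minima} \label{minimasection}

We return to the conventions of Section \ref{verygeneral}. In this section $L$ is a big $\mathbb{Q}$-divisor defined over $k_{0}$, and $x$ is a very general point.

\begin{defn}[\cite{ai20}]
For $s \geq 0$, let $\Bs(x,s)$ be the intersection of the supports of the effective $\mathbb{Q}$-divisors $D \sim_{\mathbb{Q}} L$ with $\mult_{x}D > s$. If there are no such divisors we set $\Bs(x,s) = X$. The successive minima of $L$ are the numbers
\begin{equation*}
e_{i} = e_{i}(L) = \inf \{ s \geq 0 \mid \codim_{x} \Bs(x,s) < i \}.
\end{equation*}
\end{defn}

They do not depend on $x$, and they satisfy
\begin{equation*}
\varsigma(L) = e_{1} \geq e_{2} \geq \ldots \geq e_{n} > e_{n+1} = 0.
\end{equation*}
We will use the upper bound in the analogue of Minkowski's second theorem.

\begin{thrm}[\cite{ai20}, Theorem 0.3] \label{minkowski}
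We have $\vol(L) \leq n! \, e_{1} \cdots e_{n}$.
\end{thrm}

The next lemma is a form of \cite{ekl95} Proposition 2.3. We recall the argument, which depends on the characteristic being zero.

\begin{lem} \label{differentiation}
Let $Y$ be a subvariety with $x \in Y \subset \Bs(x,s)$. Then every effective $D \sim_{\mathbb{Q}} L$ satisfies $\mult_{Y}D \geq \mult_{x}D - s$.
\end{lem}

\begin{proof}
Let $\sigma$ be a non-zero section of $\mathcal{O}_{X}(mL)$, with multiplicity $a$ at $x$ and $a'$ along $Y$. Choose a smooth finitely generated $k_{0}$-algebra $R \subset \mathbb{C}$ over which $x$, $Y$ and $\sigma$ are defined, and set $T = \mathrm{Spec}\, R$. Working over $k_{0}$, we obtain subvarieties $\Gamma \subset \mathcal{Y} \subset X \times T$, where $\Gamma$ is the graph of $x$. We also obtain a section on $X \times T$ with multiplicity $a$ along $\Gamma$ and $a'$ along $\mathcal{Y}$.

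Since $x$ is very general, $\Gamma$ dominates $X$. Hence $\mathcal{Y} \to X$ is dominant and generically smooth, and the multiplicity along $\mathcal{Y}$ can be computed on a general fiber $\{y\} \times T$. Thus some differential operator on $T$ of order at most $a'$ transforms our section into one which does not vanish on $\mathcal{Y}$. The new section has multiplicity at least $a - a'$ along $\Gamma$. Using the inclusion $R \subset \mathbb{C}$, we obtain a section of $\mathcal{O}_{X}(mL)$ which does not vanish on $Y$ and has multiplicity at least $a-a'$ at $x$. Since $Y \subset \Bs(x,s)$, we conclude that $a - a' \leq ms$.
\end{proof}

\subsection{The Fibration at a Gap}

We say that an index $1 \leq j \leq n$ is a \emph{gap} for $L$ if $e_{j} > 2e_{j+1}$. Note that $n$ is always a gap.

\begin{prop} \label{fibration}
Let $j$ be a gap for $L$. There is a dominant rational map $f: X \dashrightarrow Z$ defined over $k_{0}$, with irreducible general fibers and $\dim Z = j$, which has the following property. If $x$ is very general and $F_{x}$ is the closure of the fiber through $x$, then
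\begin{equation} \label{spreading}
\mult_{F_{x}}D \geq \mult_{x}D - e_{j+1}
\end{equation}
for every effective $D \sim_{\mathbb{Q}} L$.
\end{prop}

\begin{proof}
Choose $s$ with $e_{j+1} < s < e_{j}/2$. The sets $\Bs(x,s) \subset \Bs(x,2s)$ both have codimension $j$ at $x$, so they share a component $Y$ of codimension $j$ through $x$. Let $y \in Y$ be a very general point of $X$ which lies on no other component of $\Bs(x,2s)$. By Lemma \ref{differentiation}, $\mult_{x}D > 2s$ implies $\mult_{y}D > s$. Hence $\Bs(y,s) \subset \Bs(x,2s)$. Since $\Bs(y,s)$ has codimension $j$ at $y$, its only component through $y$ is $Y$.

By the transitivity of $\mathrm{Aut}(\mathbb{C}/k_{0})$, for every very general $x$ the set $\Bs(x,s)$ has a unique component $F_{x}$ through $x$. We have also shown that $F_{y} = F_{x}$ for a dense set of points $y \in F_{x}$. The subvariety $F_{x}$ is preserved by the stabilizer of $x$, so it is defined over $k_{0}(x)$. Its Hilbert point therefore defines a rational map $f: X \dashrightarrow \mathrm{Hilb}(X)$ over $k_{0}$, and $f(y) = [F_{y}]$ for every very general $y$. Let $Z$ be the closure of the image. Let $X^{\circ}$ be a dense open set, defined over $k_{0}$, on which $f$ is a smooth morphism to the smooth locus of $Z$.

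The map $f$ is constant on $F_{x} \cap X^{\circ}$. Conversely, very general points of $X$ are dense in the fiber of $f|_{X^{\circ}}$ through $x$, and each such point $y$ lies on $F_{y} = F_{x}$. So this fiber is $F_{x} \cap X^{\circ}$, and $\dim Z = j$.

Finally, suppose that $e_{j+1} < s' \leq s$. Then $\Bs(x,s') \subset \Bs(x,s)$ has codimension $j$ at $x$, so it contains $F_{x}$. Lemma \ref{differentiation} gives \eqref{spreading} as $s'$ tends to $e_{j+1}$.
\end{proof}

We keep the notation $Z \subset \mathrm{Hilb}(X)$ and $X^{\circ}$ from this proof, and we write $F = F_{x}$ and $K = f^{*}\mathbb{C}(Z)$. The field $K$ is algebraically closed in $\mathbb{C}(X)$, and $F$ is smooth at $x$.

\begin{cor} \label{dominant}
Suppose that $W \subsetneq X$ contains a very general point and dominates $Z$. Then $\varsigma(L,W) \leq e_{j+1}$.
\end{cor}

\begin{proof}
By \eqref{spreading}, an effective $D \sim_{\mathbb{Q}} L$ with $\mult_{W}D > e_{j+1}$ would contain a dense set of fibers.
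\end{proof}

\begin{rmk} \label{rankremark}
Let $V$ be a space of sections of a line bundle, both defined over $k_{0}$. Let $KV$ be its $K$-span in the space of rational sections. We can choose a $K$-basis of $KV$ consisting of elements of $V$ defined over $k_{0}$. The restrictions of these sections to $F$ are linearly independent over $\mathbb{C}$. Indeed, $F \cap X^{\circ}$ is the base change of the generic fiber along the embedding $k_{0}(Z) \to \mathbb{C}$ given by $f(x)$.
\end{rmk}

\subsection{Intersection Estimates}

For a sufficiently divisible integer $\ell$, let $X' \to X$ be a resolution of the base ideal of $|\ell L|$ defined over $k_{0}$, and let $P$ be the basepoint free part of the pulled back system. Near $x$ we may identify $X'$ with $X$ and $|P|$ with $|\ell L|$. We use the same letter for a subvariety through $x$ and for its strict transform.

\begin{lem} \label{intersections}
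Let $j$ be a gap for $L$.
\begin{enumerate}
\item For every sufficiently divisible $\ell$ we have $P^{n-j} \cdot F > 0$ and
\begin{equation*}
P^{n} \geq (\ell/4)^{j} \, e_{1} \cdots e_{j} \; P^{n-j} \cdot F.
\end{equation*}
\item If $D \sim_{\mathbb{Q}} L$ is effective and its support does not contain $F$, then $\mult_{x}(D|_{F}) \leq 4^{n} n! \, e_{j+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathfrak{d}_{i} \subset |P|$ be the system of divisors of multiplicity greater than $\frac{3}{4}\ell e_{i}$ at $x$. For sufficiently divisible $\ell$, its base locus has codimension at least $i$ at $x$. If $i \leq j$, then its members have multiplicity at least $\ell e_{i}/4$ along $F$ by \eqref{spreading}.

Let $T$ denote either $x$ or $F$. Suppose that $i \leq \codim T$ and that $Y$ is an effective cycle of codimension $i-1$ on $X'$. Discard the components of $Y$ which do not contain $T$, and intersect the rest with a general member of $\mathfrak{d}_{i}$. The intersection is proper. Since $P$ is nef, this operation does not increase the $P$-degree. By \eqref{multineq}, it multiplies the multiplicity along $T$ by at least $\ell e_{i}/4$.

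Starting with $Y = X'$ and $T = F$, after $j$ steps we obtain the displayed inequality in (1). Taking $T = x$ instead, we find that every effective cycle $Y$ of codimension $k$ satisfies
\begin{equation} \label{degreebound}
P^{n-k} \cdot Y \geq \mult_{x}Y \prod_{i > k} (\ell e_{i}/4).
\end{equation}
In particular $P^{n-j} \cdot F > 0$.

Statement (2) is trivial for $j = n$. Otherwise set $a = \mult_{x}(D|_{F})$ and choose $\ell$ so that in addition $\ell D \in |\ell L|$. Apply \eqref{degreebound} to the intersection of $F$ with the corresponding member of $|P|$. Together with (1) and Theorem \ref{minkowski}, this gives
\begin{equation*}
(\ell/4)^{n} \, a \prod_{i \neq j+1} e_{i} \leq P^{n} \leq \ell^{n} \vol(L) \leq \ell^{n} n! \prod_{i} e_{i},
\end{equation*}
where $i$ runs from $1$ to $n$. This proves (2).
\end{proof}

\section{The Cone Theorem for Divisors} \label{divisorsection}

The following proposition is the main step. The essential point is that the constant
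\begin{equation*}
c = \frac{1}{2 \cdot 4^{n} \, n! \, A^{n}}
\end{equation*}
depends neither on the fibration nor on the small minima $e_{j+1},\ldots,e_{n}$.

\begin{prop} \label{movable}
Let $L$ be a big $\mathbb{Q}$-divisor defined over $k_{0}$ such that $A - L$ is ample, and let $j$ be a gap for $L$. There is a movable divisor $M$ such that
\begin{equation*}
L - (c \, e_{1} \cdots e_{j} - e_{j+1}) M
\end{equation*}
is pseudo-effective. Furthermore, every element of $K$ is algebraic over the field generated by the ratios of sections of $\mathcal{O}_{X}(M)$.
\end{prop}

\begin{proof}
Let $\Pi = |A|^{n-j+1}$, and let $\Lambda$ be the complete intersection defined by a very general point of $\Pi$. It is smooth of dimension $j-1$, and it is irreducible unless $j=1$. Each component of $\Lambda$ contains a very general point of $X$ at which $f|_{\Lambda}$ is an immersion. Thus the closure $H$ of $f(\Lambda \cap X^{\circ})$ is a divisor on $Z$. Let $M = M_{\Lambda}$ be the closure in $X$ of the preimage of $H$ in $X^{\circ}$. It is a reduced divisor. The fibers $F_{y}$, where $y \in \Lambda$ is very general in $X$, form a dense subset of $M$.

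\medskip

\emph{Step 1. The linear system $|M|$.}

The divisor $M_{\Lambda}$ is defined over the function field of $\Pi$, so it is a fiber of a divisor on $X \times \Pi$ defined over $k_{0}$. Since $\Pi$ is a product of projective spaces, the divisors $M_{\Lambda'}$ attached to very general points of $\Pi$ are all linearly equivalent.

Let $x$ and $y$ be very general points with $f(x) \neq f(y)$, so that $x \notin F_{y}$. Since $\dim F_{y} = n-j$, there is a very general point of $\Pi$ for which $\Lambda'$ contains $x$ and is disjoint from $F_{y}$. Every subscheme parametrized by the closure of $f(\Lambda' \cap X^{\circ})$ meets $\Lambda'$, so $f(y) = [F_{y}]$ is not in this closure. Thus $M_{\Lambda'}$ contains $x$ but not $y$. It follows that no very general point is a base point of $|M|$, and hence that $M$ is movable. It also follows that $f$ contracts the general fibers of the map defined by $|M|$. This proves the last assertion.

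\medskip

\emph{Step 2. Counting conditions along $\Lambda$.}

Fix $\ell$ and $P$ as in Lemma \ref{intersections}. Set
\begin{equation*}
V_{m} = H^{0}(X',\mathcal{O}_{X'}(mP)) \subset H^{0}(X,\mathcal{O}_{X}(m\ell L)), \qquad r_{m} = \dim_{K} KV_{m}.
\end{equation*}
Let $V_{m}^{a} \subset V_{m}$ be the subspace of sections vanishing to order at least $a$ along $\Lambda$. We claim that for every $a \geq 0$,
\begin{equation} \label{count}
\dim V_{m}^{a}/V_{m}^{a+1} \leq r_{m} \, h^{0}(\Lambda,\mathcal{O}_{\Lambda}(m\ell L)).
\end{equation}
Taking leading terms embeds this quotient in the space of sections of $\mathrm{Sym}^{a}N_{\Lambda/X}^{*} \otimes \mathcal{O}_{X}(m\ell L)$. This bundle is a direct sum of copies of $\mathcal{O}_{\Lambda}(m\ell L - aA)$.

Fix a component $\Lambda_{0}$ of $\Lambda$, and let $H_{0}$ be the closure of its image in $Z$. The ring $R = \mathcal{O}_{Z,H_{0}}$ is a discrete valuation ring with fraction field $K$, and it is dominated by $\mathcal{O}_{X,\Lambda_{0}}$. Any $r_{m}+1$ elements of $V_{m}^{a}$ satisfy a non-trivial linear relation over $K$. After scaling, the coefficients lie in $R$ and one of them is a unit. Reducing modulo $\mathcal{I}_{\Lambda_{0}}^{a+1}$ gives a non-trivial relation among the leading terms at the generic point of $\Lambda_{0}$. So the leading terms span a space of dimension at most $r_{m}$ over $\mathbb{C}(\Lambda_{0})$. Projection to at most $r_{m}$ suitable summands is injective on this space. Summing over the components $\Lambda_{0}$ proves \eqref{count}.

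\medskip

\emph{Step 3. Conclusion.}

By Remark \ref{rankremark} we have $r_{m} \leq h^{0}(F,\mathcal{O}_{F}(mP))$. Using the ampleness of $A - L$, we obtain as $m$ tends to infinity
\begin{align*}
\dim V_{m} & = (1+o(1)) \, P^{n} \, m^{n}/n!, \\
r_{m} & \leq (1+o(1)) \, (P^{n-j} \cdot F) \, m^{n-j}, \\
h^{0}(\Lambda,\mathcal{O}_{\Lambda}(m\ell L)) & \leq (1+o(1)) \, A^{n} \, (m\ell)^{j-1}.
\end{align*}
By Lemma \ref{intersections} (1), the first quantity divided by the product of the other two is at least $(2c - o(1)) \, e_{1} \cdots e_{j} \, m\ell$. Thus \eqref{count} shows that $V_{m}^{a} \neq 0$ for $a = \lceil c \, e_{1} \cdots e_{j} \, m\ell \rceil$ and large $m$.

We obtain an effective $D \sim_{\mathbb{Q}} L$ with multiplicity at least $c \, e_{1} \cdots e_{j}$ at every point of $\Lambda$. By \eqref{spreading}, it has multiplicity at least $c \, e_{1} \cdots e_{j} - e_{j+1}$ on a dense subset of $M$, and hence along every component of $M$.
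\end{proof}

\begin{proof}[Proof of Theorem \ref{conedivisors}]
(1) First let $L$ be a big $\mathbb{Q}$-divisor defined over $k_{0}$ such that $A - L$ is ample and $e_{1} \leq 1$. Set $\pi_{i} = \frac{c}{2} e_{1} \cdots e_{i}$, and let $j$ be the first index such that $e_{j+1} < \pi_{j}$. There is such an index because $e_{n+1} = 0$. It is a gap, since $\pi_{j} \leq e_{j}/2$. By Proposition \ref{movable} there is a movable divisor $M$ such that $L - \pi_{j}M$ is pseudo-effective. For $i < j$ we have $\pi_{i+1} = \pi_{i}e_{i+1} \geq \pi_{i}^{2}$. Therefore
\begin{equation*}
\pi_{j} \geq \pi_{1}^{2^{j-1}} \geq \left( \tfrac{c}{2} \, \varsigma(L) \right)^{2^{n-1}}.
\end{equation*}
By compactness, there is a rational number $\lambda > 0$ such that $A - \lambda L$ is ample and $\varsigma(\lambda L) \leq 1$ for every pseudo-effective $L$ of degree at most $2$. Rescaling, we find a constant $b>0$ for which the conclusion of (1) holds for every big $\mathbb{Q}$-divisor of degree at most $2$.

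Now let $L$ be pseudo-effective of degree $1$. We may assume that $\delta = b \, \varsigma(L)^{2^{n-1}}$ is positive. Take an approximating sequence $L_{i}$. Since $\varsigma(L_{i}) \geq \varsigma(L)$, for large $i$ there is a movable divisor $M_{i}$ such that $L_{i} - \delta M_{i}$ is pseudo-effective. In particular $\deg M_{i} \leq 2/\delta$, so infinitely many $M_{i}$ have the same numerical class. Passing to the limit along this subsequence proves (1).

(2) Let $M_{1},\ldots,M_{r}$ represent the numerical classes of the movable divisors of degree at most $b^{-1}\epsilon^{-2^{n-1}}$. By (1), if $\varsigma(L) > \epsilon \deg L$ then the face of $L$ contains some $M_{i}$. Now apply Lemma \ref{convexlemma}.

(3) A movable divisor $M$ is linearly equivalent to an effective divisor through $x$, so $\varsigma(M) \geq 1$. The converse follows from (1).
\end{proof}

\section{Effective Divisors in a Face} \label{facesection}

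\subsection{The Contraction of a Face}

\begin{defn}
Let $L$ be a pseudo-effective $\mathbb{R}$-divisor. We define $K_{L} \subset \mathbb{C}(X)$ to be the set of rational functions whose polar divisor lies in the face of $L$.
\end{defn}

The polar divisor of a sum or product of two functions is bounded by the sum of their polar divisors, and $g$ and $1/g$ have linearly equivalent polar divisors. Hence $K_{L}$ is a field. It is algebraically closed in $\mathbb{C}(X)$, since every pole of a root of a monic polynomial is a pole of one of the coefficients. We let $f_{L}: X \dashrightarrow Z_{L}$ be the corresponding rational map.

If a non-zero $g \in K_{L}$ is regular and vanishes at the generic point of $W$, then its divisor of zeros contains $W$ and lies in the face of $L$. This shows:
\begin{equation} \label{easy}
\begin{array}{c}
\textrm{if $f_{L}$ is defined at the generic point of $W$} \\
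\textrm{and $W$ does not dominate $Z_{L}$, then $\varsigma(L,W) > 0$.}
\end{array}
\end{equation}

\begin{prop} \label{limit}
Suppose that $\varsigma(L) > 0$. There is an approximating sequence $L_{i}$ and an index $j$ such that:
\begin{enumerate}
\item $j$ is a gap for every $L_{i}$, and $e_{j+1}(L_{i})$ tends to $0$.
\item The fibration attached to $L_{i}$ and $j$ by Proposition \ref{fibration} has function field $K_{L}$.
\end{enumerate}
\end{prop}

\begin{proof}
After scaling $L$ by a rational number, we can choose an approximating sequence such that each $A - L_{i}$ is ample and all the minima converge. Let $j \geq 1$ be the number of non-zero limits. Then (1) holds for large $i$. Let $K_{i}$ be the function field of the corresponding fibration.

By Proposition \ref{movable}, there is a $\delta > 0$ such that $L_{i} - \delta M_{i}$ is pseudo-effective for large $i$, where $M_{i}$ is the movable divisor constructed there. After passing to a subsequence the $M_{i}$ all have the same numerical class, and this class lies in the face of $L$. The last assertion of Proposition \ref{movable} now gives $K_{i} \subset K_{L}$. If $j=n$ we are done.

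Otherwise let $W$ be a very general complete intersection of dimension $j$ which meets the domain of $f_{L}$. It dominates the base of every one of the fibrations. By Corollary \ref{dominant},
\begin{equation*}
\varsigma(L,W) \leq \varsigma(L_{i},W) \leq e_{j+1}(L_{i})
\end{equation*}
for all $i$, so $\varsigma(L,W) = 0$. By \eqref{easy}, $W$ dominates $Z_{L}$ and $\dim Z_{L} \leq j$. Thus $K_{L}$ is algebraic over $K_{i}$, and the two fields are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{effective} (2)]
If $\varsigma(L) = 0$, then $Z_{L}$ is a point by \eqref{easy}, and $\varsigma(L,W) \leq \varsigma(L) = 0$ for every $W$ through a very general point. If $\varsigma(L) > 0$, then Proposition \ref{limit} shows that $f_{L}$ can be defined over $k_{0}$, so that it is regular at very general points. One implication is then \eqref{easy}. For the other, apply Corollary \ref{dominant} to the $L_{i}$ and pass to the limit.
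\end{proof}

\subsection{Wronskians}

\begin{proof}[Proof of Theorem \ref{effective} (1)]
We may assume that $\varsigma(L) > 0$. Take $L_{i}$ and $j$ as in Proposition \ref{limit}. Write $K = K_{L}$, and let $F$ be the closure of the fiber through $x$. If $j=1$, then \eqref{spreading} shows that $L_{i} - (e_{1}(L_{i}) - e_{2}(L_{i}))F$ is pseudo-effective. In the limit we see that $D = \varsigma(L)F$ has the required properties.

Now assume that $j \geq 2$. Fix $s < \varsigma(L)$ and $\theta > 0$ such that
\begin{equation} \label{margin}
\frac{s}{n-j+1} > (1+\theta) \frac{\varsigma(L)}{n}.
\end{equation}
Let $\mathcal{T} \subset T_{X}$ be the sheaf of vector fields which annihilate $K$. Choose an integer $a>0$ and sections $\xi_{1},\ldots,\xi_{n-j}$ of $\mathcal{T}(aA)$, defined over $k_{0}$, which form a basis at the generic point. They then form a basis of the tangent space of $F$ at $x$. These choices do not depend on $i$. Set $\eta_{i} = 4^{n}n! \, e_{j+1}(L_{i})$. For each large $i$ we will construct an effective $\mathbb{Q}$-divisor $D_{i}$ in the face of $L$ such that
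\begin{equation} \label{goal}
L_{i} + a\eta_{i}A - D_{i} \in \Eff(X) \qquad \textrm{and} \qquad \mult_{x}D_{i} \geq (1+\theta)\frac{\varsigma(L)}{n}.
\end{equation}
This suffices. Indeed, along a subsequence the classes of the $D_{i}$ converge to a class $\Delta$ in the face of $L$, and $L - \Delta$ is pseudo-effective. Since $L$ lies in the relative interior of its face, $\theta L + \Delta - D_{i}$ is pseudo-effective for large $i$. So we may take $D = D_{i}/(1+\theta)$.

\medskip

\emph{Step 1. A basis with large multiplicities.}

Fix $i$ so large that $e_{1}(L_{i}) - e_{j+1}(L_{i}) > s$. By \eqref{spreading}, we can choose $\ell$ so that $V_{1} = H^{0}(X,\mathcal{O}_{X}(\ell L_{i}))$ defines a birational map and contains a non-zero section $\sigma$ with $\mult_{F}\sigma \geq \ell s$. Let $V_{m}$ be the span of the $m$-fold products of elements of $V_{1}$. Set $U_{m} = KV_{m}$ and $r_{m} = \dim_{K}U_{m}$. Then $\bigoplus U_{m}$ is the homogeneous coordinate ring of a projective $K$-variety with function field $\mathbb{C}(X)$. Thus $r_{m}$ is a polynomial of degree $n-j$ for large $m$.

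Choose a $K$-basis of $U_{m}$ adapted to the flag
\begin{equation*}
\sigma^{m}U_{0} \subset \sigma^{m-1}U_{1} \subset \ldots \subset U_{m},
\end{equation*}
taking the new vectors at the $t$-th stage from $\sigma^{m-t}V_{t}$. Write $r = r_{m}$ and call this basis $u_{1},\ldots,u_{r}$. Then
\begin{equation} \label{average}
\sum_{q=1}^{r} \mult_{F}u_{q} \geq \ell s \sum_{t<m} r_{t} = (1+o(1)) \, \frac{s}{n-j+1} \, r m \ell.
\end{equation}

\medskip

\emph{Step 2. The Wronskian.}

After trivializing $\mathcal{O}_{X}(\ell L_{i})$ and $\mathcal{O}_{X}(aA)$ on an open set, each monomial $\xi^{\alpha} = \xi_{1}^{\alpha_{1}} \cdots \xi_{n-j}^{\alpha_{n-j}}$ defines a $K$-linear map $U_{m} \to \mathbb{C}(X)$. Let $E_{t}$ be the $\mathbb{C}(X)$-span of these maps for $|\alpha| \leq t$. Since $\mathcal{T}$ is closed under the Lie bracket, $E_{t}$ contains every composition of at most $t$ rational sections of $\mathcal{T}$.

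We claim that $E_{t}$ has dimension $r$ when $t = \lfloor \eta_{i} m\ell \rfloor$. Take a basis $v_{1},\ldots,v_{r}$ as in Remark \ref{rankremark}. By Lemma \ref{intersections} (2), no non-trivial $\mathbb{C}$-linear combination of the $v_{q}|_{F}$ vanishes at $x$ to order greater than $t$. Hence the matrix $(\xi^{\alpha}v_{q}(x))$, with $|\alpha| \leq t$, has rank $r$. This proves the claim.

Choose multi-indices $\alpha(1),\ldots,\alpha(r)$ so that, for every $t$, those of length at most $t$ give a basis of $E_{t}$. All of them have length at most $\eta_{i}m\ell$. For arbitrary $v_{1},\ldots,v_{r} \in U_{m}$ set
\begin{equation*}
w(v_{1},\ldots,v_{r}) = \det \left( \xi^{\alpha(p)} v_{q} \right)_{1 \leq p,q \leq r}.
\end{equation*}
A change of trivializations multiplies $\xi^{\alpha}$ by the transition function of $m\ell L_{i} + |\alpha| aA$ and adds an element of $E_{|\alpha|-1}$. By our choice of multi-indices, the added terms do not affect the determinant. So for $v_{q} \in V_{m}$ the Wronskian is a global section of the line bundle associated to
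\begin{equation*}
r m \ell L_{i} + \sum_{p} |\alpha(p)| \, aA.
\end{equation*}

Let $\mathfrak{w}$ be the linear system spanned by these sections. It is defined over $k_{0}$, so its fixed part does not pass through $x$. Since $w$ is a non-zero alternating $K$-multilinear function on an $r$-dimensional $K$-vector space, the ratio of any two non-zero sections in $\mathfrak{w}$ lies in $K$. Choosing two members whose moving parts have no common component, we see that the moving part of $\mathfrak{w}$ is linearly equivalent to the polar divisor of an element of $K$. Thus it lies in the face of $L$.

Near $x$ the ideal of $F$ is generated by elements of $K$, so the $\xi_{p}$ preserve all of its powers. Therefore the non-zero section $w(u_{1},\ldots,u_{r})$ has multiplicity at least $\sum \mult_{F}u_{q}$ at $x$. Subtract the fixed part of $\mathfrak{w}$ from its divisor and divide by $rm\ell$. By \eqref{margin} and \eqref{average}, for large $m$ the resulting divisor $D_{i}$ satisfies \eqref{goal}.
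\end{proof}

\subsection{Examples}

The first example shows that the rays in our cone theorems can be dense in the boundary, although only finitely many have Nakayama constant above a given level.

\begin{exmple}
Let $X = E \times E$, where $E$ is a complex elliptic curve without complex multiplication. The cone $\NE(X)$ is circular, and its rational boundary rays are spanned by elliptic curves $F$. Every curve in such a ray is a translate of $F$, so Theorem \ref{conecurves} (1) gives $\varsigma([F],x) = 1$. Thus on the circle of boundary classes of degree one, the Nakayama constant equals $1/\deg F$ at the rational points and vanishes elsewhere.
\end{exmple}

\begin{exmple} \label{mumford}
Let $X$ be Mumford's ruled surface (\cite{lazarsfeld04} Example 1.5.2). Its tautological divisor $L$ has $L^{2}=0$ and meets every curve positively. So $L$ spans a rational extremal ray containing no curve. By Theorem \ref{conedivisors} we have $\varsigma(L) = 0$, although $L$ has numerical dimension $1$.

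Let $F$ be a fiber of the ruling. The class $L + tF$ has volume $2t$, so $\varsigma(L+tF) \geq \sqrt{2t}$. Suppose that $M$ is movable and that $L + tF - \delta M$ is pseudo-effective. Intersecting with $L$ gives $\delta \leq t$. Hence the exponent in Theorem \ref{conedivisors} (1) cannot be improved when $n=2$.
\end{exmple}

\begin{exmple} \label{specialpoints}
The divisor $D_{+}$ studied in \cite{lesieutre22} spans an irrational extremal ray of the pseudo-effective cone of a Calabi--Yau threefold. Its face therefore contains no non-zero effective divisor. Since $D_{+}$ is not nef, it has positive asymptotic multiplicity at some point $y$ (\cite{nakayama04} Chapter III), and so $\varsigma(D_{+},y) > 0$. Thus, in contrast with the case of curves, the point in Theorems \ref{conedivisors} and \ref{effective} cannot be arbitrary.
\end{exmple}

\begin{ques}
Can the exponent $2^{n-1}$ in Theorem \ref{conedivisors} be replaced by $n$? Does the theorem hold in positive characteristic?
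\end{ques}

\end{document}
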